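\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sV}{\mathcal{V}}

\title{Fano manifolds which are blow-ups along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We list all pairs $(Y,C)$ of a smooth projective variety of dimension $n\geq5$ and a smooth curve such that the blow-up of $Y$ along $C$ is Fano. The main step is a gap theorem: if the blow-up $X$ is Fano with exceptional divisor $E$, then $-K_X-E$ is nef.
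\end{abstract}

\section{Introduction}

In this paper, we determine the smooth curves whose blow-up is a Fano manifold, in every dimension $n\geq5$.

Let $Y$ be a smooth projective $n$-fold and $C\subset Y$ a smooth irreducible curve. Let $\pi:X\to Y$ be the blow-up along $C$, with exceptional divisor $E$. For $n=3$, the pairs with $X$ Fano can be read off from the work of Mori and Mukai \cite{MM}. The same question for a point in place of $C$ was answered in all dimensions by Bonavero, Campana and Wi\'sniewski \cite{BCW}.

For curves in dimension $n\geq4$, parts of the answer are known. Casagrande \cite{Ca} proved that $\rho_X\leq5$. Tsukioka classified the pairs for which $X$ has an elementary contraction onto an $(n-2)$-fold \cite{T1}, or one of length two onto an $(n-1)$-fold that is positive on $E$ \cite{T3}. He also treated a class of second blow-downs which includes all pairs with $\rho_X=5$ \cite{T2}. (According to \cite{T1}, his thesis also considers contractions of relative dimension one.) Other known cases are those where $X$ is toric \cite{Sa}, where $X$ has pseudoindex at least two \cite{AO2}, and where $Y$ is Fano and the Seshadri constant of $-K_Y$ along $C$ exceeds $n-1$ \cite{Fu}. To our knowledge the full list was not known, even for $\rho_Y=1$; compare the introduction of \cite{CO}.

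We give the full list for $n\geq 5$. For $s\in\{0,1\}$ put $D_s:=\pr_{\pr^1}(\sO^{\oplus n-2}\oplus\sO(s))$, with tautological class $h$ and fiber class $p$. Table \ref{table} lists pairs $(Z,D)$ of a smooth $n$-fold $Z$ and a divisor $D\simeq D_s$ with normal bundle $N=\sO_D(ah+\gamma p)$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{r|l|l|c|c|c}
No. & $Z$ & $D$ & $s$ & $a$ & $\gamma$\\ \hline
1 & $\pr_{D_s}(\sO\oplus N)$ & $\pr(N)$ & $0,1$ & $-1\leq a\leq n-2$ & $\leq1-s$\\
2 & $\pr_{\pr^1}(\sO\oplus\sO(\gamma)^{\oplus n-2}\oplus\sO(\gamma+s))$ & $\pr(\sO(\gamma)^{\oplus n-2}\oplus\sO(\gamma+s))$ & $0,1$ & $1$ & $\leq0$\\
3 & $\pr_{\pr^{n-2}}(\sO\oplus\sO(a)^{\oplus2})$ & $\pr(\sO(a)^{\oplus2})$ & $0$ & $-1\leq a\leq\frac{n-2}{2}$ & $1$\\
4 & $\Bl_{\text{conic}}\Q^n$ (a plane section) & exceptional divisor & $0$ & $-1$ & $2$\\
5 & $\pr^1\times\pr^1\times\pr^{n-2}$ & $\text{diagonal}\times\pr^{n-2}$ & $0$ & $0$ & $2$\\
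6 & $\pr^2\times\pr^{n-2}$ & $\text{conic}\times\pr^{n-2}$ & $0$ & $0$ & $4$\\
7 & $\Bl_{\text{line}}\Q^n$ & exceptional divisor & $1$ & $-1$ & $1$\\
8 & $(1,1)$-divisor in $\pr^2\times\pr^{n-1}$ & preimage of a line in $\pr^2$ & $1$ & $0$ & $1$\\
9 & $\pr^1\times\pr^{n-1}$ & $(1,1)$-divisor & $1$ & $1$ & $1$\\
10 & $\Bl_{\pr^{n-3}}\pr^n$ & transform of $\pr^{n-1}\supset\pr^{n-3}$ & $1$ & $0$ & $1$
\end{tabular}
\caption{The pairs $(Z,D)$.}\label{table}
\end{table}

\begin{thm}[Main Theorem]\label{main}
Assume $n\geq5$. Then $X=\Bl_CY$ is a Fano manifold if and only if $(Y,C)$ is one of the following.
\begin{enumerate}[$(A)$]
\item $Y$ is a del Pezzo manifold with $\rho_Y=1$, $-K_Y=(n-1)H$ and $d=H^n$. The curve $C$ is either a complete intersection of $n-1$ members of $|H|$, or a rational normal curve of degree at most $d-2$ which is the scheme-theoretic intersection of $Y$ with its linear span.
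\item For some $\beta\in\{-1,0,1,2\}$ and $\sF_\beta:=\sO(\lfloor\frac\beta2\rfloor)\oplus\sO(\lfloor\frac{\beta-1}2\rfloor)$, the variety $Y$ is a divisor of class $2\xi+(2-\beta)A$ in $\pr_{\pr^1}(\sO^{\oplus n-1}\oplus\sF_\beta)$, and $C=Y\cap\pr(\sF_\beta)$ as schemes. Here $\xi$ is the tautological class and $A$ is the fiber class.
\item $Y=\pr_{\pr^2}(\sO^{\oplus n-3}\oplus\sO(1)^{\oplus2})$, and $C$ is a line in a fiber, disjoint from $\pr(\sO^{\oplus n-3})$.
\item $X=\Bl_WZ$, where $(Z,D)$ is in Table \ref{table} and $W\subset D$ is a smooth, possibly empty, divisor of class
$$(a+1)h+wp\qquad\text{with }w\leq\gamma+1-s,$$
except for No.\ $3$ with $a\geq1$ and $w=2$. The divisor $E$ is the strict transform of $D$, and $\pi$ contracts the fibers of $E\simeq D\to\pr^1$.
\end{enumerate}
For all data as in $(D)$, the contraction $\pi$ exists and $Y$ is smooth and projective.
\end{thm}

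Note that $W$ exists exactly when $w\geq0$ or $(s,a,w)=(1,0,-1)$, so the list of numerical types is finite for each $n$. The six pairs of \cite[Theorem 4.1]{Fu} are those in $(D)$ with $a=-1$, $w=0$ and $\gamma\geq 0$. The nine pairs of \cite[Theorem 2]{T2} are those with $a=-1$ and $w\geq1$. No.\ 1 gives blow-ups of $\pr^1$-bundles of the kind studied in \cite{CD}.

To prove Theorem \ref{main}, we first establish the following gap.

\begin{thm}\label{gap}
If $n\geq5$ and $X$ is Fano, then $-K_X-E=\pi^*(-K_Y)-(n-1)E$ is nef. In particular $C$ is rational or elliptic.
\end{thm}

Thus the anticanonical Seshadri constant of a smooth curve on a Fano $n$-fold never lies strictly between $n-2$ and $n-1$. We then study the morphism defined by $-K_X-E$. Either it is one of the special contractions in $(A)$, $(B)$, $(C)$, or it produces a log Fano pair $(Z,D)$, and we classify these pairs in Proposition \ref{logfano}. Theorem \ref{gap} fails for a conic in $\pr^4$, and we do not treat $n=4$.

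\smallskip

\noindent\textbf{Notation and terminology.}
The base field is $\C$, projective bundles parametrize quotients, and $\Q^n$ is a smooth quadric. We use the cone, contraction and vanishing theorems as in \cite{KM}. The length $l(R)$ of an extremal ray $R$ is the least anticanonical degree of a rational curve in $R$. For a contraction $\phi$ of fiber type, $\Exc\phi$ means the whole variety. For a subvariety $V\subset X$, we write $N_1(V,X)$ for the span in $N_1(X)$ of the curves in $V$.

\section{Preliminaries}

In this section, we collect the results we quote and prove two counting lemmas.

\begin{thm}\label{contr}
Let $\phi:V\to T$ be the contraction of a $K_V$-negative extremal ray $R$ of a smooth projective $n$-fold.
\begin{enumerate}[$(1)$]
\item \textup{\cite[Theorem 1.1]{Wi}} If $\Phi$ is a component of a nontrivial fiber and $\Lambda\supset\Phi$ is a component of $\Exc\phi$, then $\dim\Phi+\dim\Lambda\geq n+l(R)-1$.
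\item \textup{\cite{An}, \cite[(4.1)]{AW2}} Over the open set where the fibers have dimension at most one, $T$ is smooth and $\phi$ is a conic bundle or the blow-up of a smooth subvariety of codimension two.
\item \textup{\cite[Theorem 5.1]{AO1}} If $\phi$ is divisorial and all nontrivial fibers have dimension $l(R)$, then $T$ is smooth and $\phi$ is the blow-up of a smooth subvariety of codimension $l(R)+1$.
\item \textup{\cite[(1.3.4)]{AW2}, \cite[(1.19)]{AW1}} If $\phi$ is birational with fibers of dimension at most two, then $-K_V$ is $\phi$-very ample, and it embeds each two-dimensional component of a fiber as a normal surface of minimal degree.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Ka}; for the local form, the main theorem of \cite{AW2}}]\label{kawamata}
Each nontrivial fiber of a small $K$-negative contraction of a smooth quasi-projective fourfold is a plane with normal bundle $\sO(-1)^{\oplus2}$.
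\end{thm}

\begin{thm}[{\cite[Lemma 2.12]{F1}, \cite[(11.8)]{F2}}]\label{fujita}
Let $\chi:V\to T$ be an equidimensional morphism from a smooth projective variety onto a normal variety, and let $L$ be $\chi$-ample. If the general fiber is $(\pr^r,\sO(1))$, then $V\simeq\pr(\chi_*L)$. If it is $(\Q^r,\sO(1))$, $T$ is a curve and $\rho_V=2$, then $V$ is a divisor of relative degree two in $\pr(\chi_*L)$.
\end{thm}

\begin{thm}[{\cite{BCW}}]\label{bcw}
Let $V$ be a smooth projective variety of dimension $k\geq3$ such that $\Bl_xV$ is Fano. Then $V$ is $\pr^k$, or $\Q^k$, or the blow-up of $\pr^k$ along a smooth hypersurface of a hyperplane, with $x$ not over that hyperplane.
\end{thm}

A del Pezzo manifold with $\rho=1$ has degree $d\leq5$. Its polarization is very ample if $d\geq3$, and it is an intersection of quadrics if $d\geq4$ \cite[\S 8]{F2}.

\medskip

From now on $n\geq5$. We assume that $X$ is Fano, except in Section \ref{seclog} and in the proof of the ``if'' part. Let $g$ be the genus of $C$. Put $P_c:=\pi^{-1}(c)\simeq\pr^{n-2}$ for $c\in C$, and let $e$ be a line in $P_c$. Since $-K_X=\pi^*(-K_Y)-(n-2)E$, we have
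\begin{equation}\label{meet}
(-K_Y\cdot\Gamma)\geq n-1\quad\text{for every irreducible curve $\Gamma\neq C$ meeting $C$.}
\end{equation}
We also have
\begin{equation}\label{vol}
(-K_E)^{n-1}=(n-1)^{n-1}(2-2g).
\end{equation}

An extremal ray $R\subset\NE(X)$ is \emph{positive} if $(E\cdot R)>0$. Such a ray exists because $E$ is effective. We denote its contraction by $\phi:X\to T$, and put
$$\mu(R):=(E\cdot f)/(-K_X\cdot f)\qquad([f]\in R).$$
The divisor $E$ is $\phi$-ample and $\phi$ is finite on each $P_c$. Hence every curve in $E$ contracted by $\phi$ dominates $C$, and the fibers of $\phi$ have dimension at most two.

Suppose $g=0$. Write $E=\pr_{\pr^1}(\bigoplus\sO(d_i))$ with $\min d_i=0$ and $s:=\sum d_i$. Let $h$ and $p$ be the tautological and fiber classes, so that $h^{n-1}=s$ and $-K_E=(n-1)h+(2-s)p$. The curves of $h$-degree zero are the \emph{minimal sections} $\sigma$. They are pairwise disjoint and their conormal bundles in $E$ are nef. Every curve in $E$ contracted by $\phi$ is one of them. With $\beta:=(E\cdot\sigma)$ and $\lambda:=(-K_X\cdot\sigma)$, adjunction gives
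\begin{equation}\label{adj}
E|_E=-h+\beta p,\qquad -K_X|_E=(n-2)h+\lambda p,\qquad\lambda=\beta+2-s\geq1.
\end{equation}

The next lemma extends the bend-and-break argument of \cite[Proposition 1]{T3}.

\begin{lemma}\label{count}
Let $f\not\subset E$ be a rational curve in a positive ray $R$, and put $j:=(-K_X\cdot f)$. Assume that $j=1$, or that no rational curve in $E$ has class in $R$. Then $f$ meets at most $j$ of the fibers $P_c$.
\end{lemma}

\begin{proof}
We use induction on $j$. Suppose that $f$ meets distinct fibers $P_{c_0},\dots,P_{c_j}$. The deformations of $f$ have dimension at least $n-3+j$ \cite[II.1.2]{Ko}. Meeting $P_{c_i}$, which has codimension two, imposes at most one condition. As $n-3+j-(j+1)\geq1$, the curve $f$ moves in a one-parameter family of rational curves meeting all $P_{c_i}$. Complete this family in the Chow variety.

If all members are integral, the normalized family is a $\pr^1$-bundle over a complete curve. It maps generically finitely to $Y$, and two disjoint sections are contracted to $c_0$ and $c_1$. This contradicts the Hodge index theorem on a surface of Picard number two.

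So some member is a sum of at least two rational curves in $R$, and $j>1$. By induction each of them meets at most as many fibers as its degree. Their union then meets at most $j$ fibers, a contradiction.
\end{proof}

\begin{lemma}\label{surface}
Assume $g\geq1$. Let $G$ be a normal surface in a fiber of $\phi$ and $\Gamma\subset G\cap E$ an irreducible curve. Let $\nu:G\to\pr^N$ be a morphism which is birational on $G$ and on $\Gamma$, and whose general hyperplane section $\Theta\subset G$ is a rational curve. Then $(\Theta\cdot\Gamma)_G\leq(-K_X\cdot\Theta)$.
\end{lemma}

\begin{proof}
The hyperplanes through two distinct points of $\nu(\Gamma\cap P_c)$, for varying $c$, form a family of dimension at most $N-1$. So $\Theta$ meets at least $(\Theta\cdot\Gamma)_G$ distinct fibers $P_c$. Since $g\geq 1$, every rational curve in $E$ lies in some $P_c$, and Lemma \ref{count} applies.
\end{proof}

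\section{Extremal rays which are positive on the exceptional divisor}

In this section, we prove Theorem \ref{gap}. We fix a positive ray $R$ and write $\mu=\mu(R)$.

\begin{proposition}\label{bir}
If $\phi$ is birational, then $\mu\leq1$. If moreover $\phi$ has a two-dimensional fiber, then $g=0$.
\end{proposition}

\begin{proof}
First assume that all fibers have dimension at most one. Then the exceptional divisor $F\neq E$ is a smooth $\pr^1$-bundle, and its fibers have anticanonical degree one. Let $f$ be a general fiber. By Lemma \ref{count} it meets a single $P_c$.

The set $\phi(F\cap P_c)$ has dimension at least $n-3$ at $\phi(f)$. Choose a curve in it through $\phi(f)$, and let $S$ be the pull-back of $F$ to the normalization of this curve. By Lemma \ref{count} again, the horizontal part of $E|_S$ maps into $P_c$. It is therefore contracted by the generically finite map $S\to Y$. A ruled surface has at most one negative curve, and this curve is a section. So $f\cap E$ is a single point.

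Thus $E|_F$ has a unique horizontal component $\Sigma$, and its multiplicity is $(E\cdot f)$. Suppose $(E\cdot f)\geq2$. Then the smooth divisors $E$ and $F$ have the same tangent space at every point of $\Sigma$, so $\sO(E)|_\Sigma\simeq\sO(F)|_\Sigma$. Since $\dim\Sigma=n-2$, it contains a curve lying in a fiber of $\pi$. On this curve $E$ is negative and $F$ is nonnegative, a contradiction. Hence $\mu=1$.

Now let $G$ be a two-dimensional component of a fiber, and put $L:=-K_X|_G$. By Theorem \ref{contr}(4), $h^0(G,L)=L^2+2$ and all hyperplane sections of $G$ have arithmetic genus zero. Let $\Gamma$ be a component of $G\cap E$. If $g\geq1$, then Lemma \ref{surface} gives $(L\cdot\Gamma)\leq L^2$, so $h^0(\Gamma,L)\leq L^2+1$. Then $\Gamma$ lies in a hyperplane section and is rational, although it dominates $C$. Hence $g=0$.

The ample divisor $E|_G$ is connected, so $E|_G=m\sigma$ for one minimal section $\sigma$. We show $m=1$. Let $\sL$ be the conormal sheaf of $\sigma$ in $G$ modulo torsion. The inclusion $\sI_{\sigma/G}^m\subset\sO_G(-E)$ gives a nonzero map $\sL^{\otimes m}\to\sO(-E)|_\sigma$, so $\deg\sL<0$. If $m\geq2$, the equation of $E$ maps to zero in $\sL$. Then $\sL$ is a quotient of the nef bundle $\sN^*_{\sigma/E}$, which is impossible.

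So $\sigma\equiv\mu L$ is a smooth Cartier divisor on $G$. Adjunction for $\sigma$ and for a general hyperplane section gives
$$(K_G+\mu L)\cdot\mu L=-2=(K_G+L)\cdot L.$$
Hence $\mu=1$ or $\mu L^2=2$. If $\mu>1$, then $G$ is a plane and $\sigma$ is a conic. A general line in $G$ then meets two fibers $P_c$, contrary to Lemma \ref{count}.
\end{proof}

The following case was classified in \cite{T1}. We include a short proof of what we need.

\begin{proposition}\label{dp}
If $\dim T=n-2$, then $\rho_X=2$ and $\mu\leq1$. If $\mu=1$, then $g=1$ and $\phi$ maps each $P_c$ isomorphically onto $T$.
\end{proposition}

\begin{proof}
The map $P_c\to T$ is finite and surjective, so $\rho_X=2$. A general fiber $S$ is a del Pezzo surface, and $\Gamma:=E\cap S\equiv-\mu K_S$ is a smooth connected curve with
$$2g(\Gamma)-2=\mu(\mu-1)K_S^2.$$
If $g=0$, then $\Gamma$ is a minimal section and $\mu<1$.

Let $g\geq1$. Lemma \ref{surface}, applied to a birational morphism from $S$ onto a plane or a smooth quadric, gives $\mu\leq1$. Since $\Gamma$ dominates $C$, we get $\mu=1$ and $g=1$. Then $K_E=(K_X+E)|_E$ is the pull-back of a line bundle on $T$.

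Let $T_0$ be the smooth locus of $T$, and consider the finite map $u=(\pi,\phi):E\to C\times T$. Over $T_0$ its ramification divisor is linearly equivalent to $K_E-\phi^*K_T$. As $(\phi|_E)_*\sO_E=\sO_T$, the ramification divisor is the pull-back of an effective divisor on $T_0$. So a prime divisor with ramification index $j$ appears in it with a coefficient divisible by $j$. This coefficient is $j-1$, hence $j=1$. By purity, $u$ is \'etale over $C\times T_0$.

Since $\phi$ is equidimensional, $\phi^{-1}(T_0)$ has complement of codimension at least two in $X$. So it is simply connected, and so is $T_0$. Therefore the finite map $P_c\to T$ is birational, and it is an isomorphism.
\end{proof}

\begin{proposition}\label{conic}
If $\dim T=n-1$, then $\mu\leq1$ and one of the following holds.
\begin{enumerate}[$(1)$]
\item $\rho_X=2$, and there is a divisor $M$ on $X$ with $(M\cdot e)=1$ and $(M\cdot R)=0$.
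\item $\rho_X=3$ and $\phi$ is a conic bundle which is finite on $E$. There is a fibration $T\to\pr^1$ such that $X\to\pr^1$ factors through $Y$. The map $C\to\pr^1$ has degree $2\mu$, and a general $P_c$ maps isomorphically onto a fiber of $T\to\pr^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q$ be a general fiber and put $m:=(E\cdot q)=2\mu$. Since $\phi(E)=T$, we have $\rho_T\leq2$.

\emph{Assume $\rho_T=1$.} As $T$ is $\Q$-factorial, the divisors $\phi(P_c)$ are ample. Let $T^\circ$ be the open set over which the fibers are curves. A prime divisor of $X$ not dominating $T$ is pulled back from a divisor on $T$. Hence $T\setminus T^\circ$ has codimension at least three.

If $g\geq1$, or if $\phi$ is finite on $E$, then each fiber over $T^\circ$ meets at most two of the $P_c$ by Lemma \ref{count}. If $\phi$ is finite on $E$, then $T^\circ=T$, and this contradicts the fact that any three of the $\phi(P_c)$ meet.

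Suppose $g\geq1$. The divisors $\pi_*(E\cdot\phi^{-1}(z))$ on $C$, for $z\in T^\circ$, are linearly equivalent because $T$ is rationally connected. For $c\neq c'$, the set $\phi(P_c)\cap\phi(P_{c'})$ has codimension at most two, so it meets $T^\circ$. Thus $ic+(m-i)c'$ lies in a fixed linear equivalence class for some $0<i<m$. With $c'$ fixed, this can hold for only finitely many $c$, a contradiction.

Hence $g=0$ and $\phi$ contracts $\sigma$. In particular $m=2\beta/\lambda$, and $s\geq1$ because $\phi|_E$ is generically finite. Let $M$ be the closure of the pull-back of the Weil divisor $\phi_*P_c$ from $T^\circ$. It is trivial on $R$, so $M\sim\phi^*M_T$ for a Cartier divisor $M_T\sim\phi_*P_c$. We have $M|_E\equiv xh$, where $x=(M\cdot e)$ is a positive integer. Then
$$x^{n-1}s=(M^{n-1}\cdot E)=m\,(M_T^{n-1})=m\,(M^{n-2}\cdot P_c)=m\,x^{n-2}.$$
So $x=2\beta/(\lambda s)$. By \eqref{adj}, $\beta=\lambda+s-2<\lambda s$. Therefore $x=1$.

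Write $M+E=\pi^*H$. Then $H$ is ample, since $\rho_Y=1$. If $-K_Y\equiv\tau H$, then $-K_X\equiv\tau M+(\tau-n+2)E$, so
$$1/\mu=\tau-n+2>0.$$
The index of $Y$ is at most $n+1\leq2(n-2)<2\tau$. Hence $H$ generates the Picard group, $\tau$ is an integer, and $\mu\leq1$.

\emph{Assume $\rho_T=2$.} Then $N_1(E)\to N_1(T)$ is bijective, so $\phi$ is finite on $E$ and is a conic bundle. The class of $P_c$ in $E$ is the pull-back of a nef class on $T$ of numerical dimension one. This class is semiample because $X$ is Fano, and it defines $T\to\pr^1$. The map $X\to\pr^1$ contracts $e$, so it factors through $Y$.

A general fiber $X_t$ is a Fano manifold of dimension $k=n-1$. Each $P=P_c\subset X_t$ is the exceptional divisor of a blow-up at a point $x$, and it dominates $T_t$. We apply Theorem \ref{bcw}. In each of its three cases,
$$-K_{X_t}=kN+P+B,$$
where $N$ is the nef class defining the projection from $x$ and $B$ is effective. (For $B$, take a hyperplane, zero, and the strict transform of the given hyperplane, respectively.) The curves $q$ cover $X_t$ and have degree $2<k$. So $(N\cdot q)=0$, and $q$ is the strict transform of a line through $x$. Thus $(P\cdot q)=1$ and $P\simeq T_t$. It follows that $m$ is the number of fibers $P_c$ in $X_t$, and $m\leq2$ by Lemma \ref{count}.
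\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The three propositions show that $-K_X-E$ is nonnegative on every positive ray. It is positive on all other extremal rays, so it is nef. Then $-K_E$ is nef, and \eqref{vol} gives $g\leq1$.
\end{proof}

\section{Log Fano pairs whose boundary is a scroll}\label{seclog}

In this section, we derive Table \ref{table}. We follow the idea of \cite[Proposition 3.1]{Fu}: every extremal ray which is positive on the divisor has length at least two.

\begin{proposition}\label{logfano}
Let $Z$ be a smooth projective $n$-fold with $n\geq5$. Let $D\subset Z$ be a divisor which is a $\pr^{n-2}$-bundle over a smooth curve, and assume $(D\cdot e)\geq-1$ for a line $e$ in a fiber. Then $-K_Z-D$ is ample if and only if $(Z,D)$ is in Table \ref{table}.
\end{proposition}

\begin{proof}
For Nos.\ 1, 2 and 3, ampleness follows from the formulas for $-K_Z-D$ given below. For the other pairs it is immediate.

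Assume that $-K_Z-D$ is ample. Then $D$ is Fano, so $D\simeq D_s$ with $s\in\{0,1\}$. Write $N:=\sO_D(D)=\sO_D(ah+\gamma p)$, where $a\geq-1$, and let $\sigma$ be a minimal section of $D$. The cone $\NE(Z)$ is polyhedral. Take an extremal ray $R$ with $(D\cdot R)>0$. Every curve $\Gamma$ in $R$ satisfies $(-K_Z\cdot\Gamma)>(D\cdot\Gamma)\geq1$, so $l(R)\geq2$.

Let $\chi:Z\to T$ be the contraction of $R$. Since $R^1\chi_*\sO_Z(-D)=0$, the image $\chi(D)$ is normal and $\chi|_D$ has connected fibers. If $\dim\chi(D)<n-1$, then $\chi$ is of fiber type and $T=\chi(D)$, because $(D\cdot R)>0$. The Lefschetz theorem shows that $T$ is not a point. So $\chi|_D$ is an isomorphism, or the projection to $\pr^1$, or the morphism onto $\pr^{n-2+s}$ defined by $|h|$. Put $\sV:=\chi_*\sO_Z(D)$. There is an exact sequence
\begin{equation}\label{ext}
0\to\sO_T\to\sV\to\chi_*N\to0.
\end{equation}

\emph{Case 1: $\chi|_D$ is an isomorphism.} The fibers of $\chi$ have dimension at most one. As $l(R)\geq2$, the map $\chi$ is a $\pr^1$-bundle and $D$ is a section. So $Z=\pr(\sV)$ and
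$$-K_Z-D=D+\chi^*(-K_D-N).$$
If \eqref{ext} splits, this divisor is ample if and only if $-K_D-N$ is ample. This gives No.\ 1.

If \eqref{ext} does not split, then $H^1(D,N^{-1})\neq0$, which forces $a\leq0$ and $\gamma\geq2$. The ample bundle $\sV(-K_D-N)$ has degree $4-2s-\gamma$ on $\sigma$, and this degree is at least two. Hence $s=0$, $\gamma=2$, and $\sV|_\sigma\simeq\sO(1)^{\oplus2}$ for every $\sigma$. The extension class is then a nowhere vanishing section of $\sO_{\pr^{n-2}}(-a)$. So $a=0$, and we get No.\ 5.

\emph{Case 2: $T=\pr^1$.} A general fiber contains $\pr^{n-2}$ as an ample divisor, so it is $\pr^{n-1}$ and $a=1$. By Theorem \ref{fujita}, $Z=\pr(\sV)$. Here $\chi_*N=\sO(\gamma)^{\oplus n-2}\oplus\sO(\gamma+s)$. With $A$ the fiber class,
$$-K_Z-D=(n-1)(D-\gamma A)+(2-s)A.$$
This is ample if and only if $\sV(-\gamma)$ is nef, and $\sV(-\gamma)$ has degree $s-\gamma$. If $\gamma\leq0$, then \eqref{ext} splits and we get No.\ 2. Otherwise $\gamma=s=1$ and $\sV\simeq\sO(1)^{\oplus n}$, which is No.\ 9.

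\emph{Case 3: $s=0$ and $T=\pr^{n-2}$.} All fibers are surfaces, and \eqref{ext} splits. We write $h$ also for $\chi^*\sO(1)$. A general fiber $S$ is a del Pezzo surface without $(-1)$-curves. It contains the smooth rational curve $\sigma=D\cap S$, which is proportional to $-K_S$ and has $\sigma^2=\gamma$. So $(S,\sigma)$ is a plane with a line, a plane with a conic, or a quadric with a conic. Accordingly $\gamma=1$, $4$ or $2$.

If $\gamma=1$, then $Z=\pr(\sO\oplus\sO(a)^{\oplus2})$ by Theorem \ref{fujita}, and
$$-K_Z-D=2D+(n-1-2a)h.$$
This gives No.\ 3.

If $\gamma=4$, then $L:=-K_Z-D$ has degree one on lines in $S$, so $Z=\pr(\chi_*L)$. The bundle $L-D$ is $\sO(-1)$ on fibers, hence $\chi_*L\simeq\chi_*\sO_D(-K_D)\simeq\sO(n-1)^{\oplus3}$. Thus $Z=\pr^2\times\pr^{n-2}$. The family of conics $D$ has empty discriminant, so it is constant. This is No.\ 6.

Let $\gamma=2$, and let $t$ be the section defining $D$. Lift the monomial basis of $H^0(D,2p)$ to $y_0,y_1,y_2\in H^0(Z,D-ah)$. These sections and $t$ define a finite morphism $Z\to\pr(\sO\oplus\sO(a)^{\oplus3})$ over $T$, which embeds $S$ as a smooth quadric. The section $y_0y_2-y_1^2$ is divisible by $t$. After completing the square, the image has the equation
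$$y_0y_2-y_1^2=t^2Q,$$
where $Q\neq0$ is a form of degree $-2a$ on $\pr^{n-2}$. This hypersurface is smooth along $t=0$, so its singular locus is finite over $T$. It is therefore normal, and isomorphic to $Z$. If $a=0$ we get No.\ 5. If $a=-1$, then $Q$ is nondegenerate because $Z$ is smooth, and we get No.\ 4.

\emph{Case 4: $s=1$ and $\chi|_D$ is the blow-up of $\pr^{n-1}$ along $B=\{x_0=x_1=0\}$.} The fibers of $\chi$ have dimension at most two.

Suppose that $\chi$ is of fiber type, so $T=\pr^{n-1}$. Then $-K_Z-2D$ is trivial on $R$, and hence $\gamma=(-K_D\cdot\sigma)=1$. Lift a basis of $H^0(D,p)$ to $y_0,y_1\in H^0(Z,D-ah)$, chosen so that $x_0y_0+x_1y_1$ vanishes on $D$. As in Case 3, the sections $t,y_0,y_1$ identify $Z$ with a hypersurface
$$x_0y_0+x_1y_1=tQ\quad\text{in }\pr(\sO\oplus\sO(a)^{\oplus2}),$$
where $Q$ is a form of degree $1-a$. Adding multiples of $t$ to the $y_i$, we may assume that $Q$ does not involve $x_0,x_1$. Smoothness of $Z$ means that $Q\neq0$ and that its zero scheme in $B$ is smooth. The values $a=-1,0,1$ give Nos.\ 7, 8 and 9.

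Suppose that $\chi$ is birational. By Theorem \ref{contr}(1) and (3), $T$ is smooth and $\chi$ is the blow-up of $T$ along $B$. Put $D':=\chi(D)\simeq\pr^{n-1}$ and let $F$ be the exceptional divisor. Then
$$\chi^*(-K_T-D')=(-K_Z-D)+F.$$
So $-K_T-D'$ is positive on curves not contained in $B$. It is positive on curves in $B$ by adjunction. As $\NE(T)$ is polyhedral, it is ample.

Take an extremal ray of $T$ which is positive on $D'$. If its contraction is finite on $D'$, then it is a $\pr^1$-bundle with section $D'$, as in Case 1. The strict transform of a fiber through a point of $B$ then has degree zero for $-K_Z-D$, which is impossible. So $D'$ is contracted to a point, and $D'$ is ample on $T$. Hence $T=\pr^n$, and we get No.\ 10.
\end{proof}

\section{Proof of the Main Theorem}

We begin with two lemmas on positive rays. The first adapts an argument from the proof of \cite[Theorem 4.1]{Fu}.

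\begin{lemma}\label{rho2}
If a positive ray $R\subset N_1(E,X)$ is divisorial, then $\rho_X=2$.
\end{lemma}

\begin{proof}
Let $F\neq E$ be the exceptional divisor and $G:=\pi(F)$. Since $\phi(F)\subset\phi(E)$, we have $N_1(F,X)\subset N_1(E,X)$. So all curves in $G$ are numerically proportional to $C$. Every curve $\Gamma\neq C$ in $Y$ has $(-K_Y\cdot\Gamma)>0$, hence so does $C$. As $\NE(Y)$ is polyhedral, $Y$ is Fano.

Take an extremal ray $R'$ of $Y$ with $(G\cdot R')>0$. If $[C]\in R'$, its contraction sends $G$ to a point, and so $\rho_Y=1$.

Otherwise the contraction is finite on $G$, and its fibers have dimension at most one. Its locus is covered by curves of anticanonical degree at most two. This locus is $Y$, or a prime divisor $G'\neq G$ meeting $G$. In the latter case $G'$ is positive on some curve in $G$, hence on $C$. In both cases a curve $\Gamma\neq C$ of degree at most two meets $C$, contrary to \eqref{meet}.
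\end{proof}

So if $\rho_X\geq3$, a positive ray is of one of three kinds. It is a conic bundle which is finite on $E$, or it is small, or it is the blow-up of a smooth subvariety of codimension two with $R\not\subset N_1(E,X)$. In the small case, Theorem \ref{contr}(1) shows that $l(R)=1$, that $\Exc\phi$ has pure dimension $n-2$, and that the nontrivial fibers have pure dimension two.

\begin{lemma}\label{unique}
No fiber $P_c$ meets the exceptional loci of two different positive rays.
\end{lemma}

\begin{proof}
We may assume $\rho_X\geq3$. Suppose that $P_c$ meets $\Exc\phi$. In the three cases above, $P_c\cap\Exc\phi$ has dimension at least $n-2$, $n-4$ and $n-3$, respectively. The fibers of $\phi$ have dimension $1$, $2$ and $1$, and have no component in $E$. So $\phi^{-1}\phi(P_c)$ contains a subvariety $V\not\subset E$ of dimension at least $n-2$ meeting $P_c$. The space $N_1(V,X)$ lies in the span of $e$ and $R$. Hence $\pi(V)$ contains $c$, has dimension at least $n-2$, and all its curves lie in $\pi_*R$.

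Two such subvarieties of $Y$ meet in dimension at least $n-4\geq1$. So if $P_c$ meets the locus of another positive ray $R'$, then $\pi_*R=\pi_*R'$. Thus $R$, $R'$ and the ray of $e$ are three extremal rays in one plane, which is impossible.
\end{proof}

We call a positive ray \emph{critical} if $\mu(R)=1$. These are the extremal rays on which $-K_X-E$ vanishes. If $R$ is critical and birational, then $R^1\phi_*\sO_X(-E)=0$ by Kawamata--Viehweg vanishing. Hence
\begin{equation}\label{normal}
\phi(E)\text{ is normal and }E\to\phi(E)\text{ has connected fibers.}
\end{equation}

\begin{proof}[Proof of the ``only if'' part]
There are four cases.

\smallskip

\emph{Case A: $\rho_X=2$, and the positive ray $R$ is critical and not small.}
We first find a divisor $M$ with $(M\cdot e)=1$ and $(M\cdot R)=0$. If $R$ is of fiber type, Propositions \ref{dp} and \ref{conic} provide one.

Let $R$ be divisorial, with exceptional divisor $F$. Then $-K_X-E$ is the pull-back of an ample divisor on $T$, so $-K_E$ is nef and big, and $g=0$ by \eqref{vol}. By \eqref{normal}, the map $E\to E':=\phi(E)$ is an isomorphism or the contraction of the minimal sections. In either case $h$ is pulled back from $E'$. The divisor $E'$ is ample on $T$, and $T\setminus E'\simeq X\setminus(E\cup F)$ is smooth. So $T\setminus E'$ is a smooth affine $n$-fold, and $H^3(T,E';\Z)=H^3_c(T\setminus E',\Z)=0$. Therefore the class of $h$ extends to $H^2(T,\Z)$. Its pull-back to $H^2(X,\Z)=\operatorname{Pic}X$ is the required $M$.

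Write $M+E=\pi^*H$. Then $H$ is ample and $M$ is nef. The divisors $-K_X-E$ and $(n-1)M$ agree on $e$ and on $R$, so $-K_Y=(n-1)H$. Thus $Y$ is a del Pezzo manifold. With $d:=H^n$ and $\delta:=(H\cdot C)$, we get from \eqref{vol}
$$(M^{n-1}\cdot E)=2-2g,\qquad M^n=d-\delta-2+2g\geq0.$$

If $g=1$, then $\phi|_E$ is not generically finite, so $\dim T=n-2$. By Proposition \ref{dp}, $M=\phi^*\sO_{\pr^{n-2}}(1)$ is generated by $n-1$ sections. Hence $C$ is a complete intersection of $n-1$ members of $|H|$.

If $g=0$, then $\delta\leq d-2\leq3$ and $H$ is very ample. Since $H^1(X,M)=0$, the map $H^0(Y,H)\to H^0(C,H|_C)$ is surjective. So $C$ is a rational normal curve. Suppose that the intersection of $Y$ with the span of $C$ is larger than $C$. Then $\delta\geq2$, so $d\geq4$ and $Y$ is cut out by quadrics. Their restrictions to the span do not give all the quadrics through $C$. If $\delta=2$, then $Y$ contains the plane of $C$. If $\delta=3$, then $Y$ contains the base locus of a pencil of quadrics through $C$, which is the union of $C$ and a secant or tangent line. In both cases $Y$ contains a line meeting $C$ in length two, and $M$ is negative on its strict transform. This is a contradiction, so we are in $(A)$.

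\smallskip

\emph{Case B: $\rho_X\geq3$, and some critical ray $R$ is of fiber type.}
We are in Proposition \ref{conic}(2), and $C\to\pr^1$ has degree two. By Lemma \ref{unique}, $R$ is the only positive ray. So $-K_X-E$ is the pull-back of an ample divisor on $T$. Then $E$ is Fano, so $g=0$ and $s\leq1$.

By Tsen's theorem and Theorem \ref{fujita}, $T$ is a projective bundle over $\pr^1$. The map $E\to T\times_{\pr^1}C$ is finite and birational, hence an isomorphism. So $s$ is even. Therefore $s=0$ and $T=\pr^1\times\pr^{n-2}$.

Let $M$ be the pull-back of $\sO_{\pr^{n-2}}(1)$ to $X$, and write $M+E=\pi^*H$. Let $A$ be the fiber class of $u:Y\to\pr^1$. Restricting to $E$ shows that $-K_X-E=(n-1)M+\pi^*A$, so
$$-K_Y=(n-1)H+A.$$
Since $\rho_Y=2$, the divisor $H$ is $u$-ample, and the general fiber of $u$ is a quadric by the Kobayashi--Ochiai theorem. By Theorem \ref{fujita}, $Y$ is a divisor in $\pr(\sE)$, where $\sE:=u_*H$.

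We have $(H\cdot C)=\beta$, and the direct image of $H|_C$ under the double cover $C\to\pr^1$ is $\sF_\beta$. Computing the direct images of $\sI_C\otimes H=\pi_*\sO_X(M)$ through $T$, we get
$$0\to\sO^{\oplus n-1}\to\sE\to\sF_\beta\to0.$$
So $\deg\sE=\beta-1$, and adjunction shows that $Y$ has class $2\xi+(2-\beta)A$. The discriminant of this family of quadrics is nonzero and has degree
$$2(\beta-1)+(n+1)(2-\beta)=2n-(n-1)\beta.$$
Thus $\beta\leq2$, and the sequence splits. Also $\beta\geq-1$ by \eqref{adj}. The $n-1$ sections coming from $\sO^{\oplus n-1}$ generate $M$, so they cut out $C$. We are in $(B)$.

\smallskip

\emph{Case C: some positive ray $R$ is small.}
Since $l(R)=1$, Proposition \ref{bir} shows that $R$ is critical and $g=0$. The locus $\Lambda:=\Exc\phi$ contains a minimal section, so it meets every $P_c$. By Lemma \ref{unique}, $-K_X-E$ is the pull-back of an ample divisor on $T$. As $-K_E$ is trivial on $\sigma$, we have $s=2$. By \eqref{normal}, $E\to\phi(E)$ is the morphism defined by $|h|$ onto a quadric cone in $\pr^n$. Its vertex is $B:=\phi(\Lambda)$, which has dimension $n-4$. So the quadric has rank four and $B\simeq\pr^{n-4}$.

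For $z\in B$, the scheme-theoretic fiber $\phi^{-1}(z)$ meets $E$ in one reduced minimal section. So it is smooth along this section. Every component of the fiber contains the section, so the fiber is an irreducible surface $G_z$. Its anticanonical degree is $(E\cdot\sigma)=\beta$, independently of $z$. The curves of degree one in $R$ form a family of dimension at least $n-2$. Hence some $G_z$ contains a two-dimensional family of lines, and is a plane. So $\beta=1$, and every $G_z$ is a plane.

Locally over $B$, three general sections of $-K_X$ give a finite birational morphism $\Lambda\to B\times\pr^2$. Thus $\Lambda$ is a $\pr^2$-bundle over $B$. Cutting $T$ near $z$ by $n-4$ general hypersurfaces through $z$, we obtain a small contraction of a smooth fourfold. By Theorem \ref{kawamata}, $\sN_{\Lambda/X}|_{G_z}\simeq\sO(-1)^{\oplus2}$.

So the flip $X^+$ of $\phi$ is smooth and projective. It is obtained by blowing up $\Lambda$ and contracting the exceptional divisor onto a $\pr^1$-bundle $\Lambda^+$ over $B$. Since $E$ cuts each $G_z$ in a reduced line, its transform $E^+$ is smooth and contains $\Lambda^+$. It is the other small resolution of the quadric cone $\phi(E)$, and $\Lambda^+$ is its exceptional locus. Its fiber class over $\pr^1$ is $p^+=h-p$, so \eqref{adj} gives $E^+|_{E^+}=-p^+$.

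Take an extremal ray $R^+$ of $\overline{\NE}(X^+)$ with $(E^+\cdot R^+)>0$. The divisor $-K_{X^+}-E^+$ is the pull-back of an ample divisor on $T$, so $R^+$ is $K_{X^+}$-negative. No curve in $E^+$ lies in $R^+$, because $p^+$ is nef. In particular $R^+$ is not contracted over $T$, so $-K_{X^+}-E^+$ is positive on $R^+$ and $l(R^+)\geq2$. As in Case 1 of Proposition \ref{logfano}, $X^+$ is a $\pr^1$-bundle with section $E^+$. Since $H^1(E^+,p^+)=0$, we get
$$X^+\simeq\pr_{E^+}(\sO\oplus\sO(-p^+)).$$
Thus $(X^+,E^+)$ is unique up to isomorphism. It determines $\Lambda^+$, hence $(X,E)$ and $(Y,C)$. We check below that the pairs in $(C)$ have a small positive ray, so we are in $(C)$.

\smallskip

\emph{Case D: none of the above.}
Let $R_1,\dots,R_t$ be the critical rays, where $t\geq0$. Each is the blow-up of a smooth subvariety of codimension two, with exceptional divisor $F_i$ and fiber $f_i$. No fiber lies in $E$, and $(E\cdot f_i)=1$. So $E\cap F_i$ is a section of the $\pr^1$-bundle $F_i$.

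If $t\geq2$, Lemma \ref{unique} shows that the $E\cap F_i$ are distinct fibers $P_{c_i}$. Then $N_1(F_i,X)$ is spanned by $e$ and $f_i$. For $i\neq j$, a curve in $F_i\cap F_j$ would be proportional to $e$, and so would lie in $P_{c_i}\cap P_{c_j}=\emptyset$. Hence the $F_i$ are pairwise disjoint.

Let $\psi:X\to Z$ be the contraction defined by the nef divisor $-K_X-E$. A curve of class $\sum\alpha_if_i$ with $\alpha_i>0$ is negative on $F_i$, so it lies in $F_i$ and is one of its fibers. Thus $\psi$ is the simultaneous blow-down of the $F_i$, and $Z$ is smooth. It maps $E$ isomorphically onto a divisor $D$, and its center is a smooth divisor $W\subset D$. We have
\begin{equation}\label{pull}
\psi^*(-K_Z-D)=-K_X-E,\qquad D|_D=E|_E+W.
\end{equation}
So $-K_Z-D$ is ample and $(D\cdot e)\geq-1$. By Proposition \ref{logfano}, $(Z,D)$ is in Table \ref{table}. By \eqref{adj}, $W$ has class $(a+1)h+wp$ with $\gamma-w=\beta\geq s-1$.

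It remains to exclude No.\ 3 with $a\geq1$ and $w=2$. There $W$ is connected. Let $e'$ be a line in the section $\pr(\sO)$, which is disjoint from $D$. The divisors $\psi^*h$, $E$, $F_1$ form a basis of $N^1(X)$. Their degrees on $e$, $e'$, $\sigma$, $f_1$ are
$$(1,-1,a+1),\qquad(1,0,0),\qquad(0,-1,2),\qquad(0,1,-1).$$
Hence $e\equiv e'+a\sigma+(a-1)f_1$. This is impossible, since $\pi$ contracts $e$ but not $e'$. We are in $(D)$.
\end{proof}

\begin{proof}[Proof of the ``if'' part]
In $(A)$, the sheaf $\sI_C\otimes H$ is globally generated. In $(C)$, let $H$ be the tautological class and $A$ the pull-back of $\sO_{\pr^2}(1)$, so that $-K_Y=(n-1)H+A$. Then $|H|$ maps $Y$ onto a cone over $\pr^1\times\pr^2$, isomorphically away from the vertex. The image of $C$ is a line missing the vertex, so $\sI_C\otimes H$ is again globally generated.

In both cases $M:=\pi^*H-E$ is nef and $\pi$-ample, and $-K_Y-(n-2)H$ is ample. Hence
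$$-K_X=(n-2)M+\pi^*(-K_Y-(n-2)H)$$
is ample. In $(C)$, let $\Pi\simeq\pr^{n-2}$ be the fiber containing $C$. The curves on which both $M$ and $\pi^*A$ vanish sweep out the strict transform of $\Pi$. They are the curves contracted by the projection of $\Pi$ from $C$. So they span a small positive ray, as claimed in Case C.

For $(B)$ and $(D)$ we use the following criterion. Suppose that $-K_X=N+E$ with $N$ nef, that $-K_X|_E$ is ample, and that $E$ is positive on every curve $\Gamma\not\subset E$ with $(N\cdot\Gamma)=0$. Then $-K_X$ is positive on every curve, and $(-K_X)^n\geq((-K_X)^{n-1}\cdot E)>0$. So $-K_X$ is ample by the base point free theorem.

In $(B)$, adjunction gives $C\simeq\pr^1$, $(\xi\cdot C)=\beta$ and $-K_Y=(n-1)\xi+A$. The curve $C$ is cut out by $n-1$ sections of $\xi$. So $M:=\pi^*\xi-E$ is nef, $E\simeq\pr^1\times\pr^{n-2}$, and $-K_X|_E=(n-2)h+(2+\beta)p$ is ample. Put $N:=(n-1)M+\pi^*A$. If $\Gamma\not\subset E$ and $(N\cdot\Gamma)=0$, then $\pi(\Gamma)$ is a curve in a fiber over $\pr^1$, and $(E\cdot\Gamma)=(\pi^*\xi\cdot\Gamma)>0$. So $X$ is Fano.

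In $(D)$, let $\psi:X\to Z$ be the blow-up and put $N:=\psi^*(-K_Z-D)$. The identities \eqref{pull} hold, so $-K_X=N+E$. With $\beta:=\gamma-w\geq s-1$, the divisor $-K_X|_E=(n-2)h+(2-s+\beta)p$ is ample. The curves with $(N\cdot\Gamma)=0$ are the fibers of $\psi$, on which $E$ has degree one. So $X$ is Fano.

Finally we construct $\pi$. Since $(E\cdot e)<0$, every face of $\NE(X)$ containing $e$ contains an extremal ray $R_E$ negative on $E$. This ray is spanned by a curve in $E$, of class $xe+y\sigma$ with $x,y\geq0$.

If $\beta\geq0$, then $x>0$. By extremality $e\in R_E$, and $\sigma\notin R_E$.

If $\beta=-1$, then $s=0$, and there is a nef divisor $A$ on $Z$ whose restriction to $D$ is a positive multiple of $p$. For Nos.\ 1 and 2, take the fiber class over $\pr^1$. For Nos.\ 3--6 we have $a\leq0$, and we take $A=D-ah$, with $h$ pulled back from $\pr^{n-2}$. Using the face on which $\psi^*A$ vanishes, we again get $e\in R_E$ and $\sigma\notin R_E$.

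So the contraction of $R_E$ contracts exactly the fibers of $E\to\pr^1$, and $l(R_E)=n-2$. By Theorem \ref{contr}(3), it is the blow-up of a smooth curve in a smooth projective variety. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
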